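\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,amsmath,hyperref}
\title{\bf\textsc{Zipf's law in Simon's model\\ with an arbitrary fading memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\e}{{\mathrm e}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\Ind}{{\mathbf 1}}
\newcommand{\Card}{{\mathrm{Card}}}

\begin{document}
\maketitle

\begin{abstract}
Write a text word by word. With probability $p$ the next word is new; otherwise it copies the word written $m$ steps earlier, where $m$ is sampled proportionally to a non-increasing kernel $g(m)$. For every such kernel, we determine the frequency of the $r$-th most common word up to factors that do not depend on the kernel. It follows that a power law survives if and only if $G(n)=g(1)+\cdots+g(n)$ grows polynomially at every large scale. We also show that the proportions of words with given frequencies converge for all $p$ if and only if $G$ is regularly varying. For the hyperbolic kernel of Cattuto, Loreto and Servedio, we compute the limit shape of the frequency-rank curve. The largest frequency is then only polylogarithmic, and the most common word undergoes two phase transitions, at $p=1/2$ and at $p=0.7968\ldots$
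\end{abstract}

\section{Introduction}

Zipf's law asserts that the frequency of the $r$-th most common word in a text decays like a power of $r$. Simon \cite{Simon} accounted for it by a random algorithm in which each word after the first is new with probability $p\in(0,1)$, and is a copy of a uniformly chosen earlier word with probability $\bar p=1-p$. The proportion of words used exactly $\ell$ times then converges to the Yule-Simon distribution, whose tail has exponent $1/\bar p$, and the $r$-th largest frequency in a text of length $n$ is about $(n/r)^{\bar p}$.

Uniform copying means that nothing is ever forgotten, and one would like to know how much forgetting the power law can withstand. Dorogovtsev and Mendes \cite{DM} raised this question for preferential attachment networks. They predicted that an aging factor $m^{-\alpha}$ destroys the power law when $\alpha>1$, but not when $\alpha<1$. Cattuto, Loreto and Pietronero \cite{CLP} equipped Simon's model with the borderline kernel $1/(\tau+m)$ and found close agreement with data from collaborative tagging. Cattuto, Loreto and Servedio \cite{CLS} gave a mean-field analysis of that model for $\tau=0$, and left the role of $\tau$ as an open problem. Finite windows were considered in \cite{SPAB}, and general summable kernels by O'Brien and Gleeson \cite{OG}, in both cases through a branching approximation supported by simulations.

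The closest rigorous work is that of Bertoin \cite{Be}, later completed by Baur and Bertoin \cite{BB}. There the $i$-th word has weight $i^{\alpha}$. As this depends on the position of the word rather than on its age, the total weight of the copies of a given word is a Markov chain. Bertoin deduced that the proportions converge, with a power tail when $p<1/(1+\alpha)$ and an exponential tail when $p>1/(1+\alpha)$. We also mention the study \cite{ABDMS} of recursive trees in which only a window of recent vertices can be chosen. For general age-dependent weights there is no such Markovian reduction, and we know of no rigorous result on word frequencies, even for the hyperbolic kernel.

We treat here all weights that decrease with age. A \emph{kernel} is a non-increasing function $g:\N\to[0,\infty)$ with $g(1)>0$, and we put $G(n)=g(1)+\cdots+g(n)$. Start from one word $w_1$. For $k\geq2$, independently of the past, $w_k$ is new with probability $p$, and is copied from $w_i$ with probability
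$$\pi(i,k)=\bar p\,\frac{g(k-i)}{G(k-1)},\qquad 1\leq i<k.$$
This is the $q$-weighted model of \cite{Be} with $q(i,k)=g(k+1-i)$. Write $N_{(1)}(n)\geq N_{(2)}(n)\geq\cdots$ for the ranked numbers of occurrences of the distinct words among $w_1,\ldots,w_n$, completed by zeros. Let $M(n)$ be the expected number of occurrences of the first word, which solves a linear recursion, and set
$$F_r(n)=\max_{r\leq j\leq n}\ \bigl(1+\ln(j/r)\bigr)\frac{M(n)}{M(j)}.$$
Our first result states that $F_r(n)$ is the frequency-rank curve, whatever the kernel.

\begin{theo}\label{T1}
For every $p\in(0,1)$ and $K\geq1$ there are constants $0<c<C<\infty$, depending only on $p$ and $K$, such that for every kernel and all integers $1\leq r\leq cn$,
$$\PP\bigl(cF_r(n)\leq N_{(r)}(n)\leq CF_r(n)\bigr)\geq1-\e^{-Kr}.$$
Further, for all $j\leq n$,
\begin{equation}\label{E:MG}
c\left(\frac{G(n)}{G(j)}\right)^{\bar p}\leq\frac{M(n)}{M(j)}\leq C\left(\frac{G(n)}{G(j)}\right)^{\bar p/p}.
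\end{equation}
\end{theo}

This yields a criterion for the survival of the power law. Unlike that of \cite{Be}, it does not involve $p$. We write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$.

\begin{cor}\label{C1}
Fix $p$ and $g$. There exist $b,c>0$ with $F_r(n)\geq c(n/r)^b$ for all $r\leq n$ if and only if
\begin{equation}\label{E:crit}
\liminf_{n\to\infty}G(An)/G(n)>1\qquad\text{for some integer }A\geq2.
\end{equation}
In that case $F_r(n)\asymp M(n)/M(r)$.
\end{cor}

Next, let $\nu_n(\ell)$ count the distinct words that occur exactly $\ell$ times among $w_1,\ldots,w_n$. Since $G(n)/n$ is non-increasing, if $G$ is regularly varying then its index $\kappa$ lies in $[0,1]$.

\begin{theo}\label{T2}
\begin{enumerate}
\item[(i)] If $G$ is regularly varying, there is a probability mass function $\varphi$ on $\N$ such that $\nu_n(\ell)/(np)\to\varphi(\ell)$ a.s. for every $\ell$. Conversely, if $\nu_n(1)/n$ converges in probability for every $p\in(0,1)$, then $G$ is regularly varying.
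\item[(ii)] Suppose that $\kappa>0$, and let $\beta\in(0,1)$ solve $\bar p\,\kappa\,\mathrm B(\beta,\kappa)=1$, where $\mathrm B$ is the Beta function. Then for some $0<C<\infty$,
$$\sum_{\ell>k}\varphi(\ell)\sim Ck^{-1/\beta}\qquad\text{as }k\to\infty,$$
and $\ln N_{(r)}(n)/\ln(n/r)\to\beta$ in probability as $n/r\to\infty$.
\item[(iii)] If $\kappa=0$, then $\varphi$ has a finite exponential moment. If moreover $G$ is unbounded, then $\varphi$ is the Borel distribution, $\varphi(\ell)=\e^{-\bar p\ell}(\bar p\ell)^{\ell-1}/\ell!$.
\end{enumerate}
\end{theo}

Thus $g(m)=m^{-\alpha}$ produces a power law exactly when $\alpha<1$, in line with the prediction of \cite{DM} for networks. The hyperbolic kernel falls under (iii), but the Borel law does not describe its most common words. To state what does, define for $1<z\leq1/\bar p$
$$U(z)=\left(\frac{\bar p(z-1)}{p}\right)^{p/\bar p}(\bar pz)^{-1/\bar p},\qquad\Theta(z)=\ln z-\bar p(z-1).$$
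Both functions increase from $0$ and $U(1/\bar p)=1$, so $\vartheta=\Theta\circ U^{-1}$ is an increasing function on $(0,1]$. Let $j_n^*$ be the position of the first occurrence of a most common word among $w_1,\ldots,w_n$, ties being broken arbitrarily. Let $p^*=0.7968\ldots$ be the positive root of $1-p=\e^{-2p}$.

\begin{theo}\label{T3}
Take $g(m)=1/(\tau+m)$ for a fixed $\tau\geq0$.
\begin{enumerate}
\item[(i)] Suppose that $\ln r/\ln n\to y\in[0,1)$, and that $y>0$ or $p>1/2$. Then
$$\lim_{n\to\infty}\frac{N_{(r)}(n)}{\ln n}=\Lambda(y):=\sup_{y<u\leq1}\frac{u-y}{\vartheta(u)}\in(0,\infty)\qquad\text{in probability.}$$
\item[(ii)] If $p\leq1/2$, then $N_{(1)}(n)/(\ln n)^{\bar p/p}$ and its inverse are tight. If $p<1/2$, then $(j^*_n)_{n\geq1}$ is tight.
\item[(iii)] If $p>1/2$, then $\ln j_n^*/\ln n$ converges in probability to $u^*=U(\min(z^*,1/\bar p))$, where $z^*>1$ solves $\ln z=2\bar p(z-1)$. One has $0<u^*<1$ when $p<p^*$, and $u^*=1$ when $p\geq p^*$.
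\end{enumerate}
\end{theo}

As $p$ increases, the most common word thus first appears at a bounded time, then at time $n^{u^*+o(1)}$ with $0<u^*<1$, and finally at time $n^{1-o(1)}$. The mean-field formula (13) of \cite{CLS}, with its fitted constant kept fixed, gives the earliest words a frequency which is a power of $n$, so it does not hold asymptotically. There is no conflict with the simulations reported there: they use $p=0.05$, and $(\ln n)^{19}$ becomes small compared with $n$ only beyond $n=10^{36}$.

The authors of \cite{CLS} asked whether $\tau$ induces a relevant time scale, whether it matters asymptotically, and whether Simon's model is recovered for $\tau\gg n$. Theorem \ref{T1} is uniform in the kernel, so we may let $\tau$ depend on $n$, and the following statement answers these questions.

\begin{cor}\label{C2}
Take $g(m)=1/(\tau+m)$. Set $T=1+\tau$, $\gamma=\bar p/p$ and $L(n)=1+\ln^+(n/T)$. Uniformly in $\tau\geq0$ and $r\leq n$,
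$$F_r(n)\asymp\begin{cases}(n/r)^{\bar p}&\text{if }n\leq T,\\ (T/r)^{\bar p}L(n)^{\gamma}+L(n)&\text{if }r\leq T\leq n,\\ \bigl(1+\ln(n/r)\bigr)\bigl(L(n)/L(r)\bigr)^{(\gamma-1)^+}&\text{if }T\leq r.\end{cases}$$
If $\tau=\tau(n)$ and $n/T\to x\in[0,\infty]$, then $\nu_n(\ell)/(np)$ converges in probability to a mass function that depends only on $p$ and $x$. It is the Yule-Simon law for $x=0$ and the Borel law for $x=\infty$.
\end{cor}

In words, $\tau$ is the number of top ranks over which Simon's form of Zipf's law persists, up to logarithmic corrections.

The paper is arranged as follows. In Section 2 we show that, within a factor $p$, the expected future of a word is determined by its current number of occurrences. This substitutes for the Markov property and, together with a negative dependence between distinct words, gives estimates valid for all kernels. Section 3 introduces the limiting branching processes and derives sharp large deviation bounds. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and the results on the hyperbolic kernel in Section 5.

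\section{Genealogy and occurrence counting}

Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $p$ and may change from line to line.

We use the classical encoding of the text by a forest; see e.g. \cite{BB,Ku}. Let $J_1=0$, and let $J_2,J_3,\ldots$ be independent with $\PP(J_k=0)=p$ and $\PP(J_k=i)=\pi(i,k)$. Put $\F_k=\sigma(J_1,\ldots,J_k)$. The word $w_k$ is new if $J_k=0$; otherwise $k$ is called a child of $J_k$. Denote by $D_j$ the set formed by $j$ and its descendants, and set
$$Y_j(n)=\Card(D_j\cap[1,n]),\qquad m_j(n)=\E(Y_j(n)),\qquad N_j(n)=\Ind_{\{J_j=0\}}Y_j(n).$$
Then $D_j$ is independent of $\F_j$, we have $M(n)=m_1(n)$, and the $N_{(r)}(n)$ are the ranked values of the $N_j(n)$. When $n$ is fixed we write $m_j$ for $m_j(n)$, and sums over later positions stop at $n$. Decomposing according to the children of $j$ gives
\begin{equation}\label{E:m}
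m_j=1+\sum_{k>j}\pi(j,k)m_k.
\end{equation}

Introduce $d_k=g(k)/G(k-1)$ for $k\geq2$. Since $d_k\leq1/(k-1)$ and $1+d_k=G(k)/G(k-1)$, we have
\begin{equation}\label{E:d}
0\leq\sum_{k=j+1}^nd_k-\ln\frac{G(n)}{G(j)}\leq\frac1j.
\end{equation}
The monotonicity of $g$ gives $\bar pd_l\leq\pi(i,l)\leq\pi(k,l)$ for $i\leq k<l$. It also gives the following inequality, on which much of the paper rests: for every non-increasing $f\geq0$ on $\{i,\ldots,n\}$,
\begin{equation}\label{E:split}
\sum_{k>i}\pi(i,k)f(k)\leq\bar pf(i)+\bar p\sum_{k>i}d_kf(k).
\end{equation}
Indeed, write $k=i+s$. The terms with $s\leq i$ contribute at most $\bar pf(i)\sum_{s\leq i}g(s)/G(i)=\bar pf(i)$. For $s>i$ we have $\pi(i,i+s)f(i+s)\leq\bar pd_sf(s)$.

We apply this first to the means. Set $h_j=1+\bar p\sum_{k>j}d_km_k$.

\begin{lemma}\label{L1}
The sequence $j\mapsto m_j$ is non-increasing, and $h_j\leq m_j\leq h_j/p$. For $j\leq k\leq n$,
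\begin{equation}\label{E:cond}
p\,m_k(n)Y_j(k)\leq\E(Y_j(n)\mid\F_k)\leq m_k(n)Y_j(k).
\end{equation}
Consequently
\begin{equation}\label{E:mult}
p\,m_j(k)m_k(n)\leq m_j(n)\leq m_j(k)m_k(n),\qquad p\,m_k(n)\leq\frac{M(n)}{M(k)}\leq m_k(n).
\end{equation}
Finally \eqref{E:MG} holds, and in particular $M(2j)\leq CM(j)$.
\end{lemma}

\begin{proof}
For fixed $s$, $\pi(j,j+s)$ is non-increasing in $j$, so the monotonicity follows from \eqref{E:m} by backward induction. The bound $\pi(j,k)\geq\bar pd_k$ gives $m_j\geq h_j$, and \eqref{E:split} gives $m_j\leq\bar pm_j+h_j$. Next,
$$\E(Y_j(n)\mid\F_k)=\sum_{i\in D_j,\,i\leq k}\Bigl(1+\sum_{l>k}\pi(i,l)m_l\Bigr),$$
and each summand lies between $h_k\geq pm_k$ and $m_k$. This proves \eqref{E:cond}, and \eqref{E:mult} follows by taking expectations. Lastly, $h_n=1$ and $h_{k-1}=h_k+\bar pd_km_k$, so that
\begin{equation}\label{E:h}
\ln h_j=\sum_{k>j}\ln(1+\bar p\rho_kd_k),\qquad\text{where }\rho_k=m_k/h_k\in[1,1/p].
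\end{equation}
As $\sum d_k^2\leq2$ and $h_j\asymp M(n)/M(j)$, \eqref{E:MG} follows from \eqref{E:d}. The last claim uses $G(2j)\leq2G(j)$.
\end{proof}

Exponential moments are controlled by the supermartingale that one would use for a branching process. For given $j$ and $t>j$, write
$$\lambda_t=\PP(t\in D_j\mid\F_{t-1})=\sum_{i\in D_j,\,i<t}\pi(i,t).$$

\begin{lemma}\label{L2}
Let $j\leq k\leq n$ and $\theta\geq0$. Suppose that $\phi:\{k,\ldots,n\}\to[0,\infty)$ satisfies
\begin{equation}\label{E:super}
\phi(i)\geq\theta+\sum_{l>i}\pi(i,l)(\e^{\phi(l)}-1)\qquad\text{for }k\leq i\leq n.
\end{equation}
Then $\E(\e^{\theta Y_j(n)}\mid\F_k)\leq\e^{\phi(k)Y_j(k)}$.
\end{lemma}

\begin{proof}
For $k\leq t\leq n$ set
$$X_t=\sum_{i\in D_j,\,i\leq t}\Bigl(\theta+\sum_{l>t}\pi(i,l)(\e^{\phi(l)}-1)\Bigr).$$
Then $X_n=\theta Y_j(n)$ and $X_k\leq\phi(k)Y_j(k)$. With $a=\lambda_t(\e^{\phi(t)}-1)$, we have $X_t\leq X_{t-1}-a+\phi(t)\Ind_{\{t\in D_j\}}$. Hence $\E(\e^{X_t}\mid\F_{t-1})\leq\e^{X_{t-1}}\e^{-a}(1+a)\leq\e^{X_{t-1}}$.
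\end{proof}

We can now show that $Y_j(n)$ has an exponential tail on the scale of its mean, from above and from below.

\begin{prop}\label{P1}
\begin{enumerate}
\item[(i)] For $j\leq n$, $\E\bigl(\exp(p^2Y_j(n)/(4m_j(n)))\bigr)\leq2$.
\item[(ii)] There are $c_0>0$ and $C_0\geq1$, depending only on $p$, such that for all integers $1\leq x\leq j\leq n/2$,
$$\PP\bigl(Y_j(n)\geq c_0xM(n)/M(j)\bigr)\geq\e^{-C_0x}.$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) Set $v_i=\sum_{l>i}\PP(l\in D_i)m_l^2$. Decomposing according to the children of $i$ gives $v_i=\sum_{l>i}\pi(i,l)(m_l^2+v_l)$. By \eqref{E:mult},
$$v_i\leq\frac{m_i^2}{p^2}\sum_{l>i}\frac{m_i(l)-m_i(l-1)}{m_i(l)^2}\leq\frac{m_i^2}{p^2}\int_1^\infty\frac{\dd x}{x^2}=\frac{m_i^2}{p^2}.$$
Fix $k$, and take $\theta=p^2/(4m_k)$ and $\phi(i)=\theta m_i+4\theta^2v_i$ for $i\geq k$. Then $\phi(i)\leq2\theta m_i\leq1/2$, so
$$\e^{\phi(i)}-1\leq\phi(i)+\phi(i)^2\leq\theta m_i+4\theta^2(v_i+m_i^2).$$
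The recursions for $m$ and $v$ now give \eqref{E:super}, and Lemma \ref{L2} yields
\begin{equation}\label{E:condexp}
\E\bigl(\exp(p^2Y_j(n)/(4m_k))\mid\F_k\bigr)\leq2^{Y_j(k)},\qquad j\leq k\leq n.
\end{equation}
The case $k=j$ is (i).

(ii) We first show that $\PP(Y_j(2j)>x)\geq\e^{-Cx}$. Let $\ell=\lfloor j/x\rfloor\geq j/(2x)$, and let $j=k_0<k_1<\cdots$ be the elements of $D_j$. Fix $1\leq s\leq x$ and condition on $k_0,\ldots,k_{s-1}$, assuming that their gaps are all at most $\ell$. For $1\leq m\leq\ell$, given that $k_s\geq k_{s-1}+m$, the probability that $k_s=k_{s-1}+m$ is at least
$$\frac{\bar p}{G(2j)}\sum_{t=0}^{s-1}g(m+t\ell).$$
The sum of these quantities over $m$ is $\bar pG(s\ell)/G(2j)\geq\bar ps\ell/(2j)\geq\bar ps/(4x)$. So the next gap is at most $\ell$ with conditional probability at least $1-\e^{-\bar ps/(4x)}\geq\bar ps/(8x)$. Therefore
$$\PP(Y_j(2j)>x)\geq(\bar p/8)^x\,x!/x^x\geq(\bar p/(8\e))^x.$$

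Now take $k=2j$ and $V=Y_j(n)/(m_kY_j(k))$. We have $\E(V\mid\F_k)\geq p$ by \eqref{E:cond}, and $\E(\e^{p^2V/4}\mid\F_k)\leq2$ by \eqref{E:condexp} and Jensen's inequality. The Paley-Zygmund inequality gives $\PP(V\geq p/2\mid\F_k)\geq c$. Since $m_k\geq M(n)/M(2j)\geq cM(n)/M(j)$, the claim follows.
\end{proof}

To pass from one word to the whole vocabulary, we use the fact that distinct words compete for the same positions. The next lemma is an analogue of negative dependence for balls and bins \cite{DR}.

\begin{lemma}\label{L3}
Let $x_1,\ldots,x_n\in(0,\infty]$, $R=\Card\{j\leq n:N_j(n)\geq x_j\}$ and $\mu=\E(R)$. Then $\E(\e^{tR})\leq\exp(\mu(\e^t-1))$ for all $t\in\R$. Hence, for $r\geq1$ and $0<\varepsilon\leq1$,
$$\PP(R\leq\mu/2)\leq\e^{-\mu/8},\qquad\PP(R\geq r)\leq(\e\mu/r)^r,\qquad\PP(|R-\mu|\geq\varepsilon n)\leq2\e^{-\varepsilon^2n/3}.$$
\end{lemma}

\begin{proof}
Let $S_j(k)=D_j\cap[1,k]$ if $J_j=0$, and $S_j(k)=\varnothing$ otherwise. The probability $q_j=\PP(k\in S_j(k)\mid\F_{k-1})$ equals $\PP(J_j=0)$ if $k=j$, and $\sum_{i\in S_j(k-1)}\pi(i,k)$ otherwise. So $S_j(\cdot)$ is a Markov chain in the filtration $(\F_k)$, and it is monotone for inclusion. The martingale
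$$X_j(k)=\E\bigl(\exp(t\Ind_{\{N_j(n)\geq x_j\}})\mid\F_k\bigr)$$
is therefore a function of $S_j(k)$, non-decreasing if $t\geq0$ and non-increasing if $t\leq0$. For fixed $k$ we may thus write $X_j(k)=a_j(1+b_j\Ind_{\{k\in S_j(k)\}})$, where $a_j>0$ and $b_j>-1$ are $\F_{k-1}$-measurable and all the $b_j$ have the sign of $t$. The events $\{k\in S_j(k)\}$, $j\leq n$, are disjoint, whence
$$\E\Bigl(\prod_jX_j(k)\Bigm|\F_{k-1}\Bigr)=\Bigl(1+\sum_jb_jq_j\Bigr)\prod_ja_j\leq\prod_ja_j(1+b_jq_j)=\prod_jX_j(k-1).$$
It follows that $\E(\e^{tR})\leq\prod_j\bigl(1+(\e^t-1)\PP(N_j(n)\geq x_j)\bigr)\leq\exp(\mu(\e^t-1))$. The three tail estimates are the usual Chernoff bounds.
\end{proof}

\section{Connection to branching processes}

Branching descriptions of a single word were used in \cite{Be,OG,SPAB}. We need one that holds on two different time scales and for kernels that may depend on $n$.

Suppose that a finite measure $\Pi(u,\cdot)$ on $[u,1)$ is given for each $u\in(0,1)$. Consider the branching process in which an individual born at time $u$ has children at the atoms of a Poisson measure with intensity $\Pi(u,\cdot)$. Let $Z_u$ be the total population when there is one ancestor, born at time $u$. Below, $\sigma_n(k)$ stands either for $k/n$ or for $\ln k/\ln n$.

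\begin{lemma}\label{L4}
Assume that for every $u\in(0,1)$ and every sequence $j=j(n)$ with $\sigma_n(j)\to u$, the ratio $G(n)/G(j)$ is bounded, $g(1)/G(j)\to0$, and
$$\sum_{k=j+1}^n\pi(j,k)\,\delta_{\sigma_n(k)}\longrightarrow\Pi(u,\cdot)\qquad\text{weakly on }[0,1].$$
Then, along any such sequence, $Y_j(n)$ converges in law and in moments to $Z_u$, and $\E(\exp(p^2Z_u/(4\E Z_u)))\leq2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, $m_j$ is bounded. In view of Proposition \ref{P1}(i), it suffices to prove convergence in law.

Let $Y^*$ be the total population of the branching process started at $j$ in which an individual at $i$ has a Poisson number of children at $k$, with mean $\pi(i,k)$, for each $i<k\leq n$. Build it along with $D_j$, from left to right. As long as the two agree, they receive at $k$ a Poisson and a Bernoulli number of individuals, both with mean $\lambda_k$. These numbers can be coupled to differ with probability at most $\lambda_k^2$. Since $\lambda_k\leq Y_j(n)g(1)/G(j)$ and $\sum_k\lambda_k\leq m_jY_j(n)$, we get
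$$\PP(Y^*\neq Y_j(n))\leq m_j\,\E(Y_j(n)^2)\,g(1)/G(j)\longrightarrow0.$$

Fix $\theta>0$, and let $\e^{-\phi^h(j)}$ be the Laplace transform at $\theta$ of the population of generations $0$ to $h$ in the Poissonian process. Then $\phi^0=\theta$ and $\phi^{h+1}(j)=\theta+\sum_{k>j}\pi(j,k)(1-\e^{-\phi^h(k)})$. By induction on $h$ and the extended continuous mapping theorem, $\phi^h(j)$ converges to the corresponding quantity for $\Pi$ whenever $\sigma_n(j)\to u\in(0,1)$.

Finally, the mean size of generation $h$ is $\bar p^{\,h}$ times a quantity that does not involve $p$. It is thus at most $\bar p^{\,h/2}m_j'$, where $m'_j$ is the value of $m_j$ when $\bar p$ is replaced by $\bar p^{\,1/2}$. As $m_j'$ is bounded by Lemma \ref{L1}, the generations after $h$ are negligible as $h\to\infty$, uniformly in $n$.
\end{proof}

On the linear scale, this gives the limiting proportions.

\begin{cor}\label{C3}
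Suppose that $g(1)/G(n)\to0$ and $G(\lceil un\rceil)/G(n)\to H(u)$ for $0<u\leq1$, where the kernel may depend on $n$. View $H$ as the distribution function of a measure on $[0,1]$, with mass $H(0+)$ at $0$. Let $\Pi(u,\cdot)$ be the image under $s\mapsto u+s$ of
$$\bar p\,\Ind_{\{s<1-u\}}\frac{H(\dd s)}{H(u+s)}.$$
Then Lemma \ref{L4} applies with $\sigma_n(k)=k/n$, and almost surely
$$\lim_{n\to\infty}\frac{\nu_n(\ell)}{np}=\varphi(\ell):=\int_0^1\PP(Z_u=\ell)\,\dd u\qquad\text{for all }\ell\geq1.$$
\end{cor}

\begin{proof}
The function $H$ is concave and non-decreasing with $H(u)\geq u$. So it is positive and continuous on $(0,1]$, and the convergence to $H$ is locally uniform there. The measures $G(n)^{-1}\sum_{s\leq n}g(s)\delta_{s/n}$ converge weakly to $H(\dd s)$, and the assumptions of Lemma \ref{L4} follow. Dominated convergence gives $\E(\nu_n(\ell))/(np)\to\varphi(\ell)$. To conclude, apply the last bound of Lemma \ref{L3} with $x_j\equiv\ell$ and with $x_j\equiv\ell+1$, and the Borel-Cantelli lemma.
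\end{proof}

We turn to sharp exponential rates. Write $z(u)=U^{-1}(u)$. Since $U'(z)/U(z)=(1-\bar pz)/(\bar pz(z-1))$ and $\Theta'(z)=(1-\bar pz)/z$, we have
\begin{equation}\label{E:ode}
u\vartheta'(u)=\bar p\,(z(u)-1),\qquad0<u\leq1.
\end{equation}
The upper bound holds for every kernel.

\begin{lemma}\label{L5}
Let $j\leq n$ and $u=\exp(-\sum_{k=j+1}^nd_k)$. Then $\E(\e^{\vartheta(u)Y_j(n)})\leq1/\bar p$.
\end{lemma}

\begin{proof}
For $j\leq i\leq n$, put $u_i=\exp(-\sum_{k=j+1}^id_k)$ and $\phi(i)=\ln z(u_i)$, which is non-increasing in $i$. By \eqref{E:ode}, $\vartheta(u_{k-1})-\vartheta(u_k)\geq\bar pd_k(\e^{\phi(k)}-1)$. Summing over $k>i$ gives
$$\phi(i)-\bar p(\e^{\phi(i)}-1)=\vartheta(u_i)\geq\vartheta(u)+\bar p\sum_{k>i}d_k(\e^{\phi(k)}-1).$$
By \eqref{E:split}, $\phi$ satisfies \eqref{E:super} with $\theta=\vartheta(u)$. Apply Lemma \ref{L2} with $k=j$, noting that $\e^{\phi(j)}=z(1)=1/\bar p$.
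\end{proof}

In the rest of this section, $g(m)=1/(\tau+m)$ with $\tau$ fixed, so that $G(k)=\ln k+O(1)$. Suppose that $\ln j/\ln n\to u\in(0,1)$. Then $\sum_{j<k\leq2j}\pi(j,k)\to\bar p$, while $\pi(j,k)=\bar p(1+O(j/k)+o(1))/(k\ln k)$ for $k>2j$. Hence Lemma \ref{L4} applies with $\sigma_n(k)=\ln k/\ln n$ and
$$\Pi(u,\dd v)=\bar p\,\delta_u(\dd v)+\bar p\,\Ind_{\{u<v<1\}}\frac{\dd v}{v}.$$
For this branching process, the rate $\vartheta$ is exact.

\begin{lemma}\label{L6}
If $0<u<1$ and $\theta>\vartheta(u)$, then $\E(\e^{\theta Z_u})=\infty$.
\end{lemma}

\begin{proof}
Let $\theta>0$ and $\zeta(v)=\E(\e^{\theta Z_v})$. The branching property gives
$$\ln\zeta(v)=\bar p(\zeta(v)-1)+s(v),\qquad\text{where }s(v)=\theta+\bar p\int_v^1(\zeta(w)-1)\frac{\dd w}{w}.$$
Suppose that $\zeta(u)<\infty$. Then $s$ is absolutely continuous on $[u,1]$, and for almost every $v$ in this interval, $\zeta(v)$ is finite and $\Theta(\zeta(v))=s(v)$. Here $\Theta$ is extended to $(1,\infty)$ by the same formula; its maximum is $\Theta(1/\bar p)=\vartheta(1)$. So $s(v)=\vartheta(\omega(v))$ for an absolutely continuous function $\omega:[u,1]\to(0,1]$. Further, $\zeta\geq z(\omega)$ a.e., because $z(\omega)$ is the smallest root of $\Theta=s$. By \eqref{E:ode},
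$$-\frac{v\,\omega'(v)}{\omega(v)}=\frac{\zeta(v)-1}{z(\omega(v))-1}\geq1\qquad\text{a.e.}$$
Thus $\omega(1)\leq u\,\omega(u)\leq u$, and $\theta=s(1)\leq\vartheta(u)$.
\end{proof}

Lemma \ref{L4} concerns families of bounded size, whereas we need families of size of order $\ln n$. We obtain them by attaching many families of large fixed size to a single line of descent.

\begin{prop}\label{P2}
Let $0<u<1$, $\theta>\vartheta(u)$ and $x>0$. For $n$ large and all $j\in[n^u/2,n^u]$,
$$\PP(Y_j(n)\geq x\ln n)\geq n^{-\theta x}.$$
\end{prop}

\begin{proof}
Pick $\theta'\in(\vartheta(u),\theta)$. By Lemma \ref{L6}, there are arbitrarily large integers $b$ with $\PP(Z_u\geq b)>\rho:=\e^{-\theta'b}$. Fix one such that $\theta'+b^{-1}\ln(128/\bar p^2)<\theta$. By Lemma \ref{L4}, for $n$ large,
\begin{equation}\label{E:rho}
\PP(Y_i(n)\geq b)\geq\rho\qquad\text{for all }i\in[n^u/2,2n^u].
\end{equation}

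Given a fixed finite set $S$, call $i$ \emph{clear} if $\PP(D_i\cap S\neq\varnothing)\leq\rho/2$; in particular $i\notin S$. The sum $\sum_i\PP(k\in D_i)$ is the mean number of positions on the ancestral line of $k$, which is at most $1/p$. So at most $2\,\Card(S)/(p\rho)$ positions fail to be clear.

We explore $D_j$ by asking questions of the form ``is $J_k=i$?'', where $i$ has been discovered and $k$ has not. A positive answer discovers $k$. We keep track of the set $S$ of discovered positions, and of a \emph{tip} $v\in S$ about whose children nothing has been asked. Initially $S=\{j\}$ and $v=j$. A round consists of three steps.
\begin{enumerate}
\item Search $(v+j^{1/4},v+j^{1/2}]\setminus S$ for a child $v'$ of $v$, stopping at the first one, and add it to $S$.
\item Search the clear positions of $(v+j^{1/2},v+j^{3/4}]$ for a child $i$ of $v$, stopping at the first one.
\item Explore the descendants of $i$ within $[1,n]\setminus S$ until $b$ positions, $i$ included, have been found. Add them to $S$, and take $v'$ as the new tip.
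\end{enumerate}
We attempt $s=\lceil x\ln n/b\rceil$ rounds. Throughout, $\Card(S)=O(\ln n)$, and $v$ and $i$ stay in $[j,2j]$.

Given the answers obtained so far, the variables $J_k$ at undiscovered positions are independent, and $J_k$ is conditioned to avoid some set $A_k\subset S$. They can be realized by taking an unconditioned copy $J'$ of the sequence $J$, and resampling $J'_k$ when it falls in $A_k$. In particular, the conditional probability of a link that has not been tested is at least its original probability.

In each of the windows of steps 1 and 2, the sum of the $\pi(v,k)$ is $\bar p/4+o(1)$, and the excluded positions account for only $O(j^{-1/4}\ln n)$. So each of these steps succeeds with conditional probability at least $1-\e^{-\bar p/4+o(1)}\geq\bar p/8$.

For step 3, let $D_i'$ be the family of $i$ built from $J'$. If $D'_i\cap S=\varnothing$, none of its links is resampled. Since $i$ is clear, \eqref{E:rho} shows that step 3 succeeds with conditional probability at least $\rho/2$.

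If all rounds succeed, then $Y_j(n)\geq sb\geq x\ln n$. This has probability at least $(\bar p^2\rho/128)^s$, which exceeds $n^{-\theta x}$ for $n$ large by the choice of $b$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

The bounds \eqref{E:MG} were obtained in Lemma \ref{L1}. The rest of Theorem \ref{T1} follows by combining Proposition \ref{P1} with Lemma \ref{L3}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A$ be a large integer, to be chosen in terms of $p$ and $K$.

We start with the upper bound. Put $r'=\lceil r/2\rceil$. From $M(2j)\leq CM(j)$ we get $F_{r'}(n)\leq CF_r(n)$. If $N_{(r)}(n)\geq AF_{r'}(n)$, then the number $R$ of indices $j\geq r'$ with $N_j(n)\geq AF_{r'}(n)$ is at least $r-r'+1\geq r'$. For $j\geq r'$, \eqref{E:mult} gives $F_{r'}(n)\geq p\,(1+\ln(j/r'))\,m_j$. If $b=Ap^3/4\geq2$, Proposition \ref{P1}(i) thus yields
$$\E(R)\leq2\e^{-b}\sum_{j\geq r'}(r'/j)^b\leq4\e^{-b}r'.$$
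By Lemma \ref{L3}, $\PP(R\geq r')\leq(4\e^{1-b})^{r'}$, which is at most $\e^{-Kr}/2$ for $A$ large.

For the lower bound, assume that $A\geq\e^{2C_0}$ and $r\leq n/(3A)$. Let $j_0$ achieve the maximum defining $F_r(n)$, and put
$$j_1=\min(Aj_0,\lfloor n/2\rfloor),\qquad x=\left\lfloor\frac{\ln(j_1/r)}{2C_0}\right\rfloor.$$
Then $j_1\geq Ar$ and $j_0/3\leq j_1\leq Aj_0$. Hence $1\leq x\leq j_1/2$ and $x\geq c(1+\ln(j_0/r))$, while $M(j_1)/M(j_0)$ is bounded in terms of $p$ and $A$. So there is $c_1>0$, depending only on $p$ and $A$, such that $c_0xM(n)/M(j)\geq c_1F_r(n)$ for all $j\leq j_1$. By Proposition \ref{P1}(ii), for $j_1/2\leq j\leq j_1$,
$$\PP(N_j(n)\geq c_1F_r(n))\geq p\,\e^{-C_0x}\geq p\sqrt{r/j_1}.$$
The number of words occurring at least $c_1F_r(n)$ times therefore has mean at least $p\sqrt{j_1r}/2\geq p\sqrt A\,r/2$. For $A$ large, Lemma \ref{L3} shows that this number is less than $r$ with probability at most $\e^{-Kr}/2$.
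\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Assume \eqref{E:crit}. Iterating it and using \eqref{E:MG}, we get $M(j)/M(r)\geq c(j/r)^b$ for all $r\leq j$, where $b,c>0$ depend on $p$ and $g$. This gives the lower bound on $F_r(n)$, and also $F_r(n)\asymp M(n)/M(r)$.

If \eqref{E:crit} fails, then for every $A$ there is an $r$ with $G(Ar)\leq2G(r)$. By \eqref{E:MG}, $F_r(Ar)\leq C(1+\ln A)$, where $C$ does not depend on $A$. This rules out a polynomial lower bound.
\end{proof}

We next take up Theorem \ref{T2}, beginning with the convergence and the description of the limit.

\begin{proof}[Proof of Theorem \ref{T2}, direct statements]
Suppose first that $G$ is unbounded and regularly varying with index $\kappa$. Then Corollary \ref{C3} applies with $H(u)=u^\kappa$. If $\kappa=0$, then $\Pi(u,\cdot)=\bar p\delta_u$. So $Z_u$ is the total progeny of a Galton-Watson process with Poisson$(\bar p)$ offspring, which has the Borel law.

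If $\kappa>0$, a logarithmic change of time identifies $Z_u$ with $Z(\ln(1/u))$. Here $Z(t)$ counts the individuals born by time $t$ in the Crump-Mode-Jagers process with Poisson reproduction of intensity
$$\bar p\,\kappa\,(1-\e^{-t})^{\kappa-1}\,\dd t,\qquad t>0.$$
The Laplace transform of this measure at $s>0$ is $\bar p\kappa\mathrm B(s,\kappa)$. It decreases in $s$, tends to $\infty$ as $s\to0$, and equals $\bar p$ at $s=1$. So the Malthusian exponent is $\beta\in(0,1)$.

The intensity is non-lattice and its Laplace transform is finite near $\beta$. Under these conditions $\e^{-\beta t}\E(Z(t))$ has a positive finite limit, by the renewal theorem, and $\e^{-\beta t}Z(t)$ converges in probability to some variable $W$, by \cite[Theorem 3.1]{Nerman}. Lemma \ref{L4} gives $\sup_t\E(\exp(c\,\e^{-\beta t}Z(t)))\leq2$ for some $c>0$. Hence $\E(W)>0$ and $W$ has all its moments. As in \cite{Be}, the tail of $\varphi$ is that of $Z$ at an independent exponential time. Substituting $t=s+\beta^{-1}\ln k$, we get by dominated convergence
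$$k^{1/\beta}\sum_{\ell>k}\varphi(\ell)=k^{1/\beta}\int_0^\infty\e^{-t}\,\PP(Z(t)>k)\,\dd t\longrightarrow\int_\R\e^{-s}\,\PP(W>\e^{-\beta s})\,\dd s=\E(W^{1/\beta}).$$

For each integer $A\geq2$, Lemma \ref{L4} gives $m_j(Aj)\to\E(Z(\ln A))\asymp A^\beta$ as $j\to\infty$. Given $\varepsilon>0$, \eqref{E:mult} thus allows us to fix $A$ such that $A^{\beta-\varepsilon}\leq M(Aj)/M(j)\leq A^{\beta+\varepsilon}$ for all large $j$. By iteration, $\ln(M(n)/M(r))\sim\beta\ln(n/r)$ as $n/r\to\infty$. The last assertion of (ii) follows from Corollary \ref{C1} and Theorem \ref{T1}.

Suppose finally that $G(\infty)<\infty$. For fixed $k$, as $j\to\infty$, $Y_j(j+k)$ converges in law to the analogous variable $Y(k)$ for the translation invariant link probabilities $\bar pg(l-i)/G(\infty)$. We have $\E(Y(k))\uparrow1/p$ as $k\to\infty$. On the other hand, \eqref{E:m} gives $m_j(n)\leq(1-\bar pG(\infty)/G(j))^{-1}$ for large $j$, and this bound tends to $1/p$. So the mean of $Y_j(n)-Y_j(j+k)$ is small when $k$, and then $j$, are large. Hence $Y_j(n)$ converges in law to $Y(\infty)=\lim_kY(k)$ when $j$ and $n-j$ tend to $\infty$. The law $\varphi$ of $Y(\infty)$ has an exponential moment by Proposition \ref{P1}(i), and we conclude as in Corollary \ref{C3}.
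\end{proof}

For the converse, we recover the kernel from the words that occur only once.

\begin{proof}[Proof of Theorem \ref{T2}(i), converse]
A bounded $G$ is slowly varying, so assume that $G$ is unbounded. Put $Q_j(n)=\sum_{k=j+1}^ng(k-j)/G(k-1)$. This quantity does not involve $p$ and is non-increasing in $j$. By \eqref{E:d} and \eqref{E:split}, it is at most $2+\ln(n/j)$. Further,
$$\bigl|\PP(Y_j(n)=1)-\e^{-\bar pQ_j(n)}\bigr|\leq\sum_{k>j}\pi(j,k)^2\leq Q_j(n)\,g(1)/G(j).$$
Our assumption therefore implies that $n^{-1}\sum_{j\leq n}\e^{-\bar pQ_j(n)}$ converges for every $\bar p\in(0,1)$. The empirical distributions of the $Q_j(n)$, $j\leq n$, are tight, so they converge. By monotonicity in $j$ and dominated convergence, $n^{-1}\sum_{j\leq xn}Q_j(n)$ converges to a continuous function $I(x)$, uniformly on $[0,1]$.

For $i<k$, we have the identity
$$\sum_{j\leq i}\bigl(Q_j(k)-Q_j(k-1)\bigr)=1-\frac{G(k-1-i)}{G(k-1)}.$$
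Fix $0<x<y<1$, take $i=\lfloor xn\rfloor$ and sum over $yn<k\leq n$. If $H$ is any subsequential limit of $u\mapsto G(\lceil un\rceil)/G(n)$, we obtain
$$I(x)-yI(x/y)=\int_y^1\Bigl(1-\frac{H(v-x)}{H(v)}\Bigr)\dd v.$$
As $H$ is positive and continuous on $(0,1]$, differentiation at $y=1$ shows that $H(1-x)$ is determined by $I$. So $G(\lceil un\rceil)/G(n)$ has a positive limit for each $u\in(0,1)$. This characterizes regular variation; see \cite[Sections 1.4 and 1.9]{BGT}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Throughout this section, $g(m)=1/(\tau+m)$ and we use the notation of Corollary \ref{C2}. We establish that corollary first, by showing that the upper bound in \eqref{E:MG} is attained after time $T$.

\begin{proof}[Proof of Corollary \ref{C2}]
We claim that, uniformly in $\tau$,
\begin{equation}\label{E:Mhyp}
M(n)\asymp\min(n,T)^{\bar p}L(n)^\gamma.
\end{equation}
For $k\leq2T$, we have $\pi(i,k)=\bar p(1+O(k/T))/(k-1)$ uniformly in $i$. Hence $M(k)/M(k-1)=1+\bar p/(k-1)+O(1/T)$, which gives \eqref{E:Mhyp} for $n\leq2T$.

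Now let $n>2T$ and $j=\lceil T\rceil$. Fix $k$ with $j<k\leq n$ and put $\varepsilon=1/G(k)$. For $k\leq l\leq n/2$ we have $G(2l)-G(l)\leq1$. Therefore $G(l)/G(2l)\geq\e^{-\varepsilon}$ and, by \eqref{E:h}, $h_{2l}/h_l\geq\e^{-\gamma\varepsilon}$. Splitting the sum in \eqref{E:m} at $2l$ gives $m_l\geq h_{2l}+\bar p\,m_{2l}G(l)/G(2l)$. Since $1+\gamma=1/p$ and $1+\bar p\rho_{2l}\leq1/p$, it follows that
$$\rho_l\geq\e^{-\varepsilon/p}(1+\bar p\rho_{2l})\geq1+\bar p\rho_{2l}-\varepsilon/p^2.$$
In other words, $1/p-\rho_l\leq\bar p(1/p-\rho_{2l})+\varepsilon/p^2$. Iterating along $l=k,2k,4k,\ldots$, we get
$$0\leq1/p-\rho_k\leq C/G(k)+C(k/n)^c.$$
Now $\sum_{k>j}d_k/G(k)$ telescopes and is at most $1/G(j)\leq1/\ln2$, and $\sum_{k\leq n}d_k(k/n)^c\leq C$. So \eqref{E:d} and \eqref{E:h} give $M(n)/M(j)\asymp h_j\asymp(G(n)/G(j))^\gamma$. As $G(k)\asymp L(k)$ for $k\geq T$, this proves \eqref{E:Mhyp}.

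It remains to insert \eqref{E:Mhyp} into the definition of $F_r(n)$. The first case is immediate. In the second, the indices $j\leq T$ contribute a maximum of order $(T/r)^{\bar p}L(n)^\gamma$. The others give terms of order $(\ln(T/r)+L(j))(L(n)/L(j))^\gamma$. These are at most $C(T/r)^{\bar p}L(n)^\gamma+L(n)$, and the term $j=n$ is at least $L(n)$. In the third case we must maximize $(1+t-L(r))(L(n)/t)^\gamma$ over $L(r)\leq t\leq L(n)$. The upper bound holds because $(1+t-L(r))/t$ is non-decreasing in $t$. For the lower bound, take $t=L(n)$ if $\gamma\leq1$, and $t=\min(2L(r),L(n))$ otherwise.

Finally, if $n/T\to x$, then Corollary \ref{C3} applies with $H(u)=\ln(1+xu)/\ln(1+x)$, understood as $u$ for $x=0$ and as $1$ for $x=\infty$. In the case $x=0$, the branching process is a Yule process of rate $\bar p$ in logarithmic time, which yields the Yule-Simon law.
\end{proof}

From now on $\tau$ is fixed, and constants may depend on it. Thus $M(n)\asymp(\ln(1+n))^\gamma$.

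\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Here $\gamma\geq1$, so $F_1(n)\asymp M(n)$ by Corollary \ref{C2}, and the first claim follows from Theorem \ref{T1}. For $\varepsilon>0$, Proposition \ref{P1}(i) and \eqref{E:mult} give
$$\PP\bigl(N_j(n)\geq\varepsilon M(n)\text{ for some }j\geq j_0\bigr)\leq2\sum_{j\geq j_0}\e^{-c\varepsilon M(j)}.$$
When $p<1/2$ we have $\gamma>1$, and the series converges. Together with the first claim, this shows that $(j^*_n)$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i) and (iii)]
We first examine the variational problem for $y=0$. By \eqref{E:ode}, with $z=z(u)$,
$$u\frac{\dd}{\dd u}\ln\frac{u}{\vartheta(u)}=\frac{\ln z-2\bar p(z-1)}{\Theta(z)}.$$
When $p>1/2$, the numerator is positive on $(1,z^*)$ and negative beyond $z^*$. So $u/\vartheta(u)$ increases strictly on $(0,u^*]$ and decreases strictly on $[u^*,1]$. In particular $\Lambda(0)<\infty$. Moreover, $u^*<1$ if and only if $\ln(1/\bar p)<2p$, that is, $p<p^*$.

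For the lower bound in (i), let $0<x<\Lambda(y)$. Choose $u\in(y,1)$ and $\theta>\vartheta(u)$ with $u-\theta x>y$. By Proposition \ref{P2}, the expected number of words with at least $x\ln n$ occurrences is at least $cn^{u-\theta x}$, which is much larger than $r$. Lemma \ref{L3} gives $\PP(N_{(r)}(n)\geq x\ln n)\to1$.

For the upper bound, let $x>0$ and let $E$ be a compact subset of $(0,1]$. By \eqref{E:d}, we have $\exp(-\sum_{k=j+1}^nd_k)=\ln j/\ln n+o(1)$, uniformly for $\ln j/\ln n\in E$. Lemma \ref{L5} and Markov's inequality give
\begin{equation}\label{E:first}
\sum_{j:\ \ln j/\ln n\in E}\PP(Y_j(n)\geq x\ln n)\leq n^{\max_{u\in E}(u-x\vartheta(u))+o(1)}.
\end{equation}
Suppose that $x>\Lambda(y)$, so that $u-x\vartheta(u)<y$ for every $u\in(0,1]$. If $y>0$, take $E=[y/2,1]$. The expected number of words with at least $x\ln n$ occurrences is then at most $n^{y/2}+n^{y-\varepsilon}=o(r)$ for some $\varepsilon>0$. Hence $\PP(N_{(r)}(n)\geq x\ln n)\to0$.

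If $y=0$ and $p>1/2$, we must also control the earliest words. Now $\gamma<1$, and Proposition \ref{P1}(i) gives
$$\PP(Y_j(n)\geq x\ln n)\leq2\exp\left(-cx\ln(1+j)\left(\frac{\ln n}{\ln(1+j)}\right)^{1-\gamma}\right).$$
For each fixed $j$ this tends to $0$. If $\eta>0$ is small enough in terms of $x$, it is also at most $2(1+j)^{-2}$ for all $j\leq n^\eta$, once $n$ is large. By dominated convergence,
\begin{equation}\label{E:early}
\lim_{n\to\infty}\sum_{j\leq n^\eta}\PP(Y_j(n)\geq x\ln n)=0.
\end{equation}
Combining this with \eqref{E:first} for $E=[\eta,1]$ completes the proof of (i).

Lastly, fix $0<\varepsilon<u^*$. By the first paragraph, there is $0<x<\Lambda(0)$ such that $u-x\vartheta(u)<0$ for all $u\in(0,1]$ with $|u-u^*|\geq\varepsilon$. By \eqref{E:first} and \eqref{E:early}, with probability tending to $1$, no word whose first position $j$ satisfies $|\ln j/\ln n-u^*|\geq\varepsilon$ occurs $x\ln n$ times or more. By (i), some word does. This proves (iii).
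\end{proof}

We end with two comments on the scope of these arguments. Lemma \ref{L3} uses nothing about the weights, so it holds for every $q$-weighted Simon's model; for instance, it turns the convergence in probability of \cite[Theorem 1(i)]{Be} into almost sure convergence. The other estimates rely on the monotonicity of $g$, and their constants depend on $p$. They do not cover innovation rates that vanish with $n$, and for the hyperbolic kernel with $p\leq1/2$ they give the order of $N_{(1)}(n)$ but not its limit law.

\begin{thebibliography}{99}
\bibitem{ABDMS} O. Angel, S. Bhamidi, S. Donderwinkel, N. Maitra and A. Sakanaveeti. Evolution of recursive trees with limited memory. arXiv:2510.18856, 2025.
\bibitem{BB} E. Baur and J. Bertoin. On a two-parameter Yule-Simon distribution. arXiv:2001.01486, 2020.
\bibitem{Be} J. Bertoin. A version of Herbert A. Simon's model with slowly fading memory and its connections to branching processes. \emph{J. Stat. Phys.} 176:679--691, 2019.
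\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CLP} C. Cattuto, V. Loreto and L. Pietronero. Semiotic dynamics and collaborative tagging. \emph{Proc. Natl. Acad. Sci. USA} 104:1461--1464, 2007.
\bibitem{CLS} C. Cattuto, V. Loreto and V. D. P. Servedio. A Yule-Simon process with memory. \emph{Europhys. Lett.} 76:208--214, 2006.
\bibitem{DM} S. N. Dorogovtsev and J. F. F. Mendes. Evolution of networks with aging of sites. \emph{Phys. Rev. E} 62:1842--1845, 2000.
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13:99--124, 1998.
\bibitem{Ku} R. K\"ursten. Random recursive trees and the elephant random walk. \emph{Phys. Rev. E} 93:032111, 2016.
\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.
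\bibitem{OG} J. D. O'Brien and J. P. Gleeson. Memory-cognizant generalization to Simon's random-copying neutral model. arXiv:2102.11705, 2021.
\bibitem{SPAB} A. L. Schaigorodsky, J. I. Perotti, N. Almeira and O. V. Billoni. Short-ranged memory model with preferential growth. \emph{Phys. Rev. E} 97:022132, 2018.
\bibitem{Simon} H. A. Simon. On a class of skew distribution functions. \emph{Biometrika} 42:425--440, 1955.
\end{thebibliography}
\end{document}
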